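\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\mathcal{D}^{1,p}_0}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On negative mean curvature and the Hardy--Morrey inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hynd, Larson, and Lindgren proved that the Hardy--Morrey inequality
$$
\lambda\biggl\|\frac{v}{d_\Omega^{1-n/p}}\biggr\|_\infty^p\le\int_\Omega|Dv|^p\,dx\,,\qquad p>n\ge2\,,
$$
has an extremal in every bounded $C^2$ open set which is not mean convex, and that the sharp constant of such a set lies strictly below that of a halfspace. We give a short, self-contained proof which needs neither the theory of Morrey extremals nor any regularity theory for the $p$-Laplacian. The boundary is flattened by a map whose mean curvature part is conformal to first order. The sign of the curvature term then follows from the bound $u\le x_n$ for the halfspace minimizer $u$.
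\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $p>n\ge2$, let $\Omega\subsetneq\R^n$ be open and nonempty, and write $d_\Omega$ for the distance to $\R^n\setminus\Omega$. Denote by $\DD(\Omega)$ the space of continuous functions on $\R^n$ which vanish outside $\Omega$ and have a weak gradient in $L^p(\R^n)$. By Morrey's inequality, the number
\begin{equation}\label{eq:lambda}
\lambda_p(\Omega)=\inf_{v\in\DD(\Omega)\setminus\{0\}}\biggl\|\frac{v}{d_\Omega^{1-n/p}}\biggr\|_{L^\infty(\Omega)}^{-p}\|Dv\|_p^p
\end{equation}
is positive. It is the sharp constant in the \emph{Hardy--Morrey inequality}, and a function attaining the infimum is called an \emph{extremal}.

Since the problem is scale invariant, a minimizing sequence may shrink to a boundary point. Hynd, Larson, and Lindgren~\cite{HLL} discovered that a single point of negative mean curvature prevents this. The purpose of this note is to give a simpler proof of their theorem.

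\subsection{Main results}
Two statements will be proved. The first identifies the constant of the halfspace $\R^n_+=\{x_n>0\}$ as a threshold for existence. It is the existence criterion in~\cite[Theorem~C]{HLL}.

\begin{mainthm}\label{thm:threshold}
Let $p>n\ge2$. A bounded open set $\Omega\subset\R^n$ with $C^1$ boundary has an extremal whenever $\lambda_p(\Omega)<\lambda_p(\R^n_+)$.
\end{mainthm}

The second is the main theorem of that paper,~\cite[Theorem~D]{HLL}. The sign convention is that a ball has positive mean curvature.

\begin{mainthm}\label{thm:main}
Let $p>n\ge2$, and let $\Omega\subset\R^n$ be a bounded open set with $C^2$ boundary whose mean curvature is negative at some point. Then $\lambda_p(\Omega)<\lambda_p(\R^n_+)$, and $\Omega$ has an extremal.
\end{mainthm}

\subsection{Related results}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in~\cite{HLL}. It transplants the halfspace minimizer $u$ into $\Omega$ by a vertical shear and expands the energy. The first order term has no apparent sign, and a Pohozaev-type identity is used to turn it into a multiple of $\int_{\R^{n-1}}|Du(x',0)|^p|x'|^2\,dx'$. That argument relies on
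\begin{enumerate}
\item the identification of $u$ with a Morrey extremal, together with its symmetry, its smoothness away from the pole, and the nonvanishing of $Du$ on $\partial\R^n_+$~\cite{HS20,HS21};
\item a pointwise bound for $Du$ near the pole~\cite{HL};
\item the pointwise decay of $u$ and $Du$, which is proved in a separate paper~\cite{HLLdecay} from Aronsson's singular solutions, a blow-down argument, a Liouville theorem, and interior gradient estimates.
\end{enumerate}
The proof below uses none of these results, and it needs no Pohozaev identity.

Several ideas are borrowed. From~\cite{HLL} we keep the plan of testing with a bent and truncated copy of $u$ and of exploiting its axial symmetry. Our proof of Theorem~\ref{thm:threshold} is a condensed form of the blow-up argument given there. Existence below a threshold is the method of Brezis and Nirenberg~\cite{BN}, and negative mean curvature plays the same role for Hardy--Sobolev inequalities in the work of Ghoussoub and Robert~\cite{GR} and of Sun and Wang~\cite{SW}. The outer part of our barrier is a $p$-superharmonic function taken from Llorente, Manfredi, Troy, and Wu~\cite[Section~3]{LMTW}; we verify this property directly. Finally, removing the mean curvature by a conformal change is a familiar device in the Yamabe problem with boundary; see Escobar~\cite{E}.

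\subsection{Outline of the strategy}
We split the second fundamental form into a traceless part and a multiple of the identity. By symmetry, the traceless part does not affect the energy to first order. The other part is produced by the conformal vector field $2x_nx-|x|^2e_n$, which merely multiplies the energy density by a scalar. The strict inequality in Theorem~\ref{thm:main} is thereby reduced to
$$
\int_{\R^n_+}x_n|Du|^p\,dx>\frac12\int_{\R^n_+}|Du|^p\,dx\,.
$$
Testing the equation with $u^2$ shows that the right side equals $\int u|Du|^p\,dx$, and comparison gives $u\le x_n$. This reduction and this way of finding the sign are the new points of the proof. The comparison that gives $u\le x_n$ also supplies enough decay to justify the expansion by dominated convergence.

After the preliminaries in Section~\ref{sec:prelim}, we study $u$ in Section~\ref{sec:potential}. Theorems~\ref{thm:threshold} and~\ref{thm:main} are proved in Sections~\ref{sec:threshold} and~\ref{sec:curvature}.

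\section{Preliminaries}\label{sec:prelim}

We always assume $p>n\ge2$. Points are written $x=(x',x_n)\in\R^{n-1}\times\R$, the open ball of radius $r$ about the origin is $B_r$, and $\lambda_+=\lambda_p(\R^n_+)$. An integral with no indicated domain is taken over $\R^n_+$.

Writing out the supremum in~\eqref{eq:lambda} and normalizing $v$, we find
\begin{equation}\label{eq:pairs}
\lambda_p(\Omega)=\inf\bigl\{d_\Omega(z)^{p-n}\|Dv\|_p^p:\ z\in\Omega,\ v\in\DD(\Omega),\ v(z)=1\bigr\}\,.
\end{equation}
We call such pairs $(z,v)$ \emph{admissible} for $\Omega$. If an admissible pair attains the infimum, then $v$ is an extremal. Clearly, rigid motions of $\Omega$ do not change $\lambda_p(\Omega)$.

Morrey's inequality states that $|v(x)-v(y)|\le C|x-y|^{1-n/p}\|Dv\|_p$ for continuous $v$ with $Dv\in L^p(\R^n)$, where $C=C(n,p)$; see~\cite[Theorem~4.10]{EG}. Together with the Arzel\`a--Ascoli theorem and weak compactness in $L^p$, it gives the following standard fact.

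\begin{lem}\label{lem:compact}
Suppose that the continuous functions $v_j$ on $\R^n$ vanish at a common point and that $\sup_j\|Dv_j\|_p<\infty$. Then a subsequence converges locally uniformly to a function $v$ with $\|Dv\|_p\le\liminf_j\|Dv_j\|_p$.
\end{lem}

\section{The potential in a halfspace}\label{sec:potential}

If $(z,v)$ is admissible for $\R^n_+$, then so is the pair consisting of $e_n$ and $x\mapsto v((z',0)+z_nx)$, and both give the same value in~\eqref{eq:pairs}. Hence
$$
\lambda_+=\inf\bigl\{\|Dv\|_p^p:\ v\in\DD(\R^n_+),\ v(e_n)=1\bigr\}\,.
$$
A minimizer $u$ exists by Lemma~\ref{lem:compact}, and it is unique by strict convexity. As in~\cite{HLL}, we call it the \emph{potential}. Neither truncation nor an orthogonal change of $x'$ increases the energy, so uniqueness implies
\begin{equation}\label{eq:symmetry}
0\le u\le1\qquad\text{and}\qquad u(Qx',x_n)=u(x)\quad\text{for all }Q\in O(n-1)\,.
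\end{equation}
Varying $u$ in the direction $\phi-\phi(e_n)u$ gives
\begin{equation}\label{eq:EL}
\int|Du|^{p-2}Du\cdot D\phi\,dx=\lambda_+\phi(e_n)\qquad\text{for all }\phi\in\DD(\R^n_+)\,.
\end{equation}

We first compare $u$ with an explicit barrier. Set
$$
k=1+\frac{n-1}{p-1}\qquad\text{and}\qquad m=k(p-1)=p+n-2\,.
$$
Since $p>n\ge2$,
\begin{equation}\label{eq:k}
1<k<2\qquad\text{and}\qquad kp=m+k>n+1\,.
\end{equation}

\begin{lem}\label{lem:barrier}
For every $x\in\R^n_+$,
$$
u(x)\le W(x):=x_n\min\{1,|x|^{-k}\}\,.
$$
\end{lem}

\begin{proof}
\emph{Step 1.} Write $r=|x|$ and $c=x_n/r$. For $r>1$,
$$
DW=r^{-k}\Bigl(e_n-kc\,\frac xr\Bigr)\qquad\text{and}\qquad|DW|^2=r^{-2k}\bigl(1-k(2-k)c^2\bigr)\,.
$$
Thus $|DW|^{p-2}DW=h(c)X$, where
$$
h(c)=\bigl(1-k(2-k)c^2\bigr)^{(p-2)/2}\qquad\text{and}\qquad X=r^{-m}\Bigl(e_n-kc\,\frac xr\Bigr)\,.
$$
As $0<k(2-k)<1$ and $p>2$, the function $h$ is smooth, positive, and decreasing on $[0,1]$. From $x\cdot Dc=0$ and $e_n\cdot Dc=(1-c^2)/r$ we obtain
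$$
\operatorname{div}X=c\,r^{-m-1}\bigl(-m-k(n-1-m)\bigr)=0
$$
and therefore
$$
\Delta_pW=\operatorname{div}\bigl(h(c)X\bigr)=h'(c)(1-c^2)\,r^{-m-1}\le0\qquad\text{for }r>1\,.
$$

\emph{Step 2.} Extend $W$ by zero. Since $|DW|\le\min\{1,r^{-k}\}$, it belongs to $\DD(\R^n_+)$ by~\eqref{eq:k}. So does $\phi=\max\{u-W,0\}$, which satisfies $0\le\phi\le1$ and $\phi(e_n)=0$. For $R>1$, apply the divergence theorem separately in $\R^n_+\cap B_1$, where $DW=e_n$, and in $\R^n_+\cap(B_R\setminus\overline{B_1})$. As $\phi$ vanishes on $\partial\R^n_+$, this gives
\begin{align*}
\int_{\R^n_+\cap B_R}|DW|^{p-2}DW\cdot D\phi\,dx
&=\int_{\R^n_+\cap\partial B_1}\phi\,c\,\bigl(1+(k-1)h(c)\bigr)\,d\sigma\\
&\quad-\int_{\R^n_+\cap(B_R\setminus B_1)}\phi\,\Delta_pW\,dx+O(R^{n-1-m})\,.
\end{align*}
The first two terms on the right are nonnegative. The last comes from $\partial B_R$ and tends to zero as $R\to\infty$. Thus $\int|DW|^{p-2}DW\cdot D\phi\,dx\ge0$. Subtracting this from~\eqref{eq:EL} yields
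$$
\int_{\{u>W\}}\bigl(|Du|^{p-2}Du-|DW|^{p-2}DW\bigr)\cdot(Du-DW)\,dx\le0\,.
$$
The integrand is positive wherever $Du\ne DW$. Hence $D\phi=0$ almost everywhere, and $\phi\equiv0$.
\end{proof}

The next lemma collects what is needed for the expansion of the energy. Part (ii) determines the sign of the curvature term.

\begin{lem}\label{lem:moments}
The potential has the following properties.
\begin{enumerate}
\item[(i)] The function $g=|x||Du|^p+|x|^{1-p}u^p$ is integrable on $\R^n_+$.
\item[(ii)] The constant $\mu=2\int x_n|Du|^p\,dx-\lambda_+$ is positive.
\item[(iii)] If $A\in\R^{(n-1)\times(n-1)}$ has trace zero, then $\int|Du|^{p-2}u_{x_n}\,(Du)'\cdot Ax'\,dx=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Lemma~\ref{lem:barrier} gives $|x|^{1-p}u^p\le\min\{|x|,|x|^{1-kp}\}$, so $J=\int|x|^{1-p}u^p\,dx$ is finite by~\eqref{eq:k}. For $R>1$, set $I_R=\int\min\{|x|,R\}|Du|^p\,dx<\infty$. Choosing $\phi=\min\{|x|,R\}\,u$ in~\eqref{eq:EL} and using Young's inequality, we get
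$$
I_R\le\lambda_++\int_{\R^n_+\cap B_R}u|Du|^{p-1}\,dx\le\lambda_++\frac{p-1}{p}I_R+\frac1pJ\,.
$$
Therefore $I_R\le p\lambda_++J$, and we let $R\to\infty$.

(ii) Choosing $\phi=u^2$ in~\eqref{eq:EL} gives $\lambda_+=2\int u|Du|^p\,dx$. Hence
$$
\mu=2\int(x_n-u)|Du|^p\,dx\,.
$$
By Lemma~\ref{lem:barrier}, $x_n-u$ is nonnegative in $\R^n_+$ and positive in the connected open set $U=\R^n_+\setminus\overline{B_1}$. Moreover, $Du$ cannot vanish almost everywhere in $U$, since the continuous function $u$ takes both the values $0$ and $1$ on $\overline U$. Thus $\mu>0$.

(iii) For $i,j<n$, the integral $M_{ij}=\int|Du|^{p-2}u_{x_n}u_{x_i}x_j\,dx$ converges absolutely by (i). In view of~\eqref{eq:symmetry}, reflecting $x_j$ shows that $M_{ij}=0$ for $i\ne j$, and exchanging $x_i$ with $x_j$ shows that $M_{ii}=M_{jj}$. The integral in question is therefore $M_{11}\tr A=0$.
\end{proof}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

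Choose admissible pairs $(z_j,v_j)$ with $d_j^{\,p-n}\|Dv_j\|_p^p\to\lambda_p(\Omega)$, where $d_j=d_\Omega(z_j)$. Since $\Omega$ is bounded, we may assume that $z_j\to z\in\overline\Omega$.

\medskip
\emph{Case 1: $z\in\Omega$.} Then $d_j\to d_\Omega(z)>0$, so Lemma~\ref{lem:compact} applies to $v_j$. The limit $v$ belongs to $\DD(\Omega)$ and satisfies $v(z)=1$ and $d_\Omega(z)^{p-n}\|Dv\|_p^p\le\lambda_p(\Omega)$. By~\eqref{eq:pairs}, it is an extremal.

\medskip
\emph{Case 2: $z\in\partial\Omega$.} After a rigid motion, $z=0$ and
\begin{equation}\label{eq:graph}
\Omega\cap B_r=\{y\in B_r:y_n>f(y')\}\,,\qquad f(0)=0\,,\quad Df(0)=0\,,
\end{equation}
for some $r>0$ and some $C^1$ function $f$. Write $z_j=y_j+d_j\theta_j$ with $y_j\in\partial\Omega$ and $|\theta_j|=1$, and note that $d_j\to0$ and $y_j\to0$. The functions $w_j(x)=v_j(y_j+d_jx)$ satisfy
$$
w_j(0)=0\,,\qquad w_j(\theta_j)=1\,,\qquad\|Dw_j\|_p^p=d_j^{\,p-n}\|Dv_j\|_p^p\to\lambda_p(\Omega)\,.
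$$
By Lemma~\ref{lem:compact}, along a subsequence $\theta_j\to\theta$ and $w_j\to w$ locally uniformly, with $|\theta|=1$, $w(\theta)=1$, and $\|Dw\|_p^p\le\lambda_p(\Omega)$.

Fix $x$ with $x_n<0$. For large $j$ we have $(y_j)_n=f(y_j')$, and since $Df$ is continuous and vanishes at $0$,
$$
(y_j+d_jx)_n-f(y_j'+d_jx')=d_j\bigl(x_n+o(1)\bigr)<0\,.
$$
So $y_j+d_jx\notin\Omega$ for large $j$, and $w(x)=0$. By continuity, $w$ vanishes outside $\R^n_+$. Thus $(\theta,w)$ is admissible for $\R^n_+$, and
$$
\lambda_+\le\theta_n^{\,p-n}\|Dw\|_p^p\le\lambda_p(\Omega)\,.
$$
This contradicts the hypothesis, so only Case 1 can occur.\qed

\section{Analysis at a point of negative mean curvature}\label{sec:curvature}

It remains to find an admissible pair whose value in~\eqref{eq:pairs} is below $\lambda_+$. For this we only need a suitable paraboloid touching $\partial\Omega$ from inside. Recall the constant $\mu>0$ from Lemma~\ref{lem:moments}.

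\begin{prop}\label{prop:expansion}
Let $K\in\R^{(n-1)\times(n-1)}$ be symmetric with $a:=-\tr K/(n-1)>0$. Suppose that $\Omega$ is open, $0\in\partial\Omega$, and
\begin{equation}\label{eq:paraboloid}
\{y\in B_r:y_n>y'\cdot Ky'\}\subset\Omega
\end{equation}
for some $r>0$. Then there are admissible pairs $(z_\epsilon,v_\epsilon)$ for $\Omega$ such that
$$
d_\Omega(z_\epsilon)^{p-n}\|Dv_\epsilon\|_p^p\le\lambda_+-a(p-n)\mu\,\epsilon+o(\epsilon)\qquad\text{as }\epsilon\to0^+.
$$
In particular, $\lambda_p(\Omega)<\lambda_+$.
\end{prop}

We first deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use the coordinates~\eqref{eq:graph} at a point of negative mean curvature. Now $f$ is $C^2$, and the mean curvature at the origin is $\Delta f(0)/(n-1)<0$. Hence $K=\frac12D^2f(0)+\delta I$ has negative trace for some $\delta>0$. Taylor's theorem gives $f(y')\le y'\cdot Ky'$ near $0$, so~\eqref{eq:paraboloid} holds for small $r$. Proposition~\ref{prop:expansion} shows that $\lambda_p(\Omega)<\lambda_+$, and Theorem~\ref{thm:threshold} provides an extremal.
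\end{proof}

\subsection{Proof of Proposition~\ref{prop:expansion}}
\emph{Step 1} (The change of variables). The matrix $A=K+aI$ is symmetric and has trace zero. Define
\begin{align*}
\Phi(x)&=x+a\bigl(2x_nx-|x|^2e_n\bigr)+(x'\cdot Ax')\,e_n\\
&=\bigl((1+2ax_n)x',\ x_n+ax_n^2+x'\cdot Kx'\bigr)\,.
\end{align*}
Then $\Phi(0)=0$ and $D\Phi(0)=I$, and $y=\Phi(x)$ satisfies
$$
y_n-y'\cdot Ky'=x_n(1+ax_n)(1-4a\,x'\cdot Kx')\,.
$$
By the inverse function theorem and~\eqref{eq:paraboloid}, we can fix $\rho>0$ so that $\Phi$ is a diffeomorphism of $B_{2\rho}$ onto its image and $\Phi(\R^n_+\cap B_\rho)\subset\Omega$. Below, $C$ denotes constants independent of $x$, $\xi$, and $\epsilon$.

We have $D\Phi(x)=I+L(x)$, where
$$
L(x)\xi=2a\bigl(x_n\xi+\xi_nx-(x\cdot\xi)e_n\bigr)+2(\xi'\cdot Ax')\,e_n\,.
$$
In particular,
$$
\tr L(x)=2anx_n\qquad\text{and}\qquad\xi\cdot L(x)\xi=2ax_n|\xi|^2+2\xi_n\,\xi'\cdot Ax'\,.
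$$
The energy density in the new variables is $F(x,\xi)=|D\Phi(x)^{-\top}\xi|^p\det D\Phi(x)$. It is smooth for $\xi\ne0$ and homogeneous of degree $p$ in $\xi$. Taylor's theorem in $x$, applied uniformly for $|\xi|=1$, therefore gives
\begin{equation}\label{eq:taylor}
\bigl|F(x,\xi)-|\xi|^p-G(x,\xi)\bigr|\le C|x|^2|\xi|^p\qquad\text{for }x\in B_\rho,\ \xi\in\R^n\,.
\end{equation}
Here the term linear in $x$ is
\begin{align*}
G(x,\xi)&=|\xi|^p\tr L(x)-p|\xi|^{p-2}\,\xi\cdot L(x)\xi\\
&=-2a(p-n)\,x_n|\xi|^p-2p\,|\xi|^{p-2}\xi_n\,\xi'\cdot Ax'\,.
\end{align*}
By Lemma~\ref{lem:moments}\,(iii) and the definition of $\mu$,
\begin{equation}\label{eq:G}
\int G(x,Du)\,dx=-a(p-n)(\lambda_++\mu)\,.
\end{equation}

\medskip
\emph{Step 2} (The admissible pair). Fix $\eta\in C_c^\infty(B_\rho)$ with $0\le\eta\le1$ and $\eta=1$ in $B_{\rho/2}$. For $0<\epsilon<\rho/2$, let $u_\epsilon(x)=\eta(\epsilon x)u(x)$. Define $v_\epsilon$ by
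$$
v_\epsilon(\Phi(\epsilon x))=u_\epsilon(x)\qquad\text{for }\epsilon|x|<\rho\,,
$$
and by $v_\epsilon=0$ outside $\Phi(B_\rho)$. Then $v_\epsilon\in\DD(\Omega)$, and $v_\epsilon=1$ at the point $z_\epsilon=\Phi(\epsilon e_n)=\epsilon(1+a\epsilon)e_n$. Since $0\in\partial\Omega$, we have $d_\Omega(z_\epsilon)\le\epsilon(1+a\epsilon)$. The substitution $y=\Phi(\epsilon x)$ now gives
\begin{equation}\label{eq:value}
d_\Omega(z_\epsilon)^{p-n}\|Dv_\epsilon\|_p^p\le(1+a\epsilon)^{p-n}\int F(\epsilon x,Du_\epsilon)\,dx\,,
\end{equation}
where $F(\epsilon x,Du_\epsilon)$ is understood to be zero for $\epsilon|x|\ge\rho$.

\medskip
\emph{Step 3} (The limit). Consider the quotients
$$
q_\epsilon(x)=\frac{F(\epsilon x,Du_\epsilon(x))-|Du(x)|^p}{\epsilon}\,.
$$
Where $\epsilon|x|<\rho/2$, we have $u_\epsilon=u$, and~\eqref{eq:taylor} yields
$$
|q_\epsilon-G(x,Du)|\le C\epsilon|x|^2|Du|^p\qquad\text{and hence}\qquad|q_\epsilon|\le C|x||Du|^p\,.
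$$
In particular, $q_\epsilon\to G(x,Du)$ almost everywhere in $\R^n_+$. Where $\epsilon|x|\ge\rho/2$, we have $1/\epsilon\le2|x|/\rho$. Also $|Du_\epsilon|\le|Du|+Cu/|x|$, because $\epsilon\le\rho/|x|$ whenever $D\eta(\epsilon x)\ne0$. So in this region
$$
|q_\epsilon|\le C|x|\bigl(|Du_\epsilon|^p+|Du|^p\bigr)\le C\bigl(|x||Du|^p+|x|^{1-p}u^p\bigr)\,.
$$
In both regions $|q_\epsilon|\le Cg$, with $g$ the integrable function from Lemma~\ref{lem:moments}\,(i). Dominated convergence and~\eqref{eq:G} give
$$
\int F(\epsilon x,Du_\epsilon)\,dx=\lambda_+-a(p-n)(\lambda_++\mu)\,\epsilon+o(\epsilon)\,.
$$
Since $(1+a\epsilon)^{p-n}=1+a(p-n)\epsilon+o(\epsilon)$, the right side of~\eqref{eq:value} equals
$$
\lambda_+-a(p-n)\mu\,\epsilon+o(\epsilon)\,.
$$
This is less than $\lambda_+$ for small $\epsilon$ by Lemma~\ref{lem:moments}\,(ii), and~\eqref{eq:pairs} gives $\lambda_p(\Omega)<\lambda_+$.\qed

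\begin{rem}
Proposition~\ref{prop:expansion} does not require $\Omega$ to be bounded or regular. It therefore also recovers the local form of the strict inequality,~\cite[Theorem~9.2]{HLL}.
\end{rem}

\end{document}
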